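\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\Red}{\mathcal R}
\newcommand{\EG}{\operatorname{EG}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\setlist[enumerate]{nosep,label=(\roman*)}

\title{Local Limits of Random Sorting Networks:\\ Space-Time Mixing and the Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
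\maketitle

\begin{abstract}
A sorting network is a shortest sequence of adjacent swaps that reverses a list of $n$ particles. Near a bulk location, the swaps of a uniform sorting network are known to have a local limit which is mixing in space. We prove that this limit is mixing of all orders in space and time jointly. In particular it is ergodic in time, as conjectured by Gorin and Rahman. We also show that it is the local limit at every location whose distance to the boundary diverges, and that separated space-time windows of one network converge to independent copies of it.

At bounded distance from the boundary, we prove that the whole process of swaps converges, answering a question of Gorin and Xu. The limit is the image of the antisymmetric GUE corners process under an infinite Edelman--Greene algorithm.
\end{abstract}

\noindent\textit{Keywords:} Sorting network; reduced word; Young tableau; local limit; mixing; Little bump

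\section{Introduction}

Arrange particles labelled $1,\dots,n$ in increasing order. A \textbf{swap at location $j$} exchanges the particles in positions $j$ and $j+1$. At least $N=\binom n2$ swaps are needed to reverse the order. A \textbf{sorting network} is a sequence of locations $a=(a_1,\dots,a_N)$ that achieves this, or equivalently a reduced word for the reverse permutation. We write $H_j(m)$ for the position of particle $j$ after $m$ swaps.

Stanley \cite{St} counted sorting networks, and Edelman and Greene \cite{EG} put them in bijection with staircase Young tableaux. Uniformly random networks were introduced by Angel, Holroyd, Romik and Vir\'ag \cite{AHRV}, whose conjectures on the global limit were proved by Dauvergne \cite{D}.

The local limit near a location $k$ with $k/n\to\alpha\in(0,1)$ was found by Angel, Dauvergne, Holroyd and Vir\'ag \cite{ADHV}, and independently by Gorin and Rahman \cite{GR}. It is stationary in space and time, and by \cite[Theorem 1]{ADHV} it is mixing of all orders in space. Gorin and Rahman conjectured that its swaps are also ergodic in time; see the discussion of \cite[Proposition 6.4]{GR}. For fixed $k$, Gorin and Xu \cite{GX} found the limit of the tableau and the law of a single spacing between swaps. They left open the joint limit of several swaps \cite[Section 1.3]{GX}. We settle both questions, and also treat the range $1\ll k\ll n$ between the two regimes.

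\subsection{Limits away from the edge}

Let $a$ be a uniform sorting network, extended to all integer indices by $a_{i+N}=n-a_i$. The extended sequence is stationary \cite{AHRV}. For a location $k$ and an index $m$, define
\[
\tau_n(k)=\frac{n^2}{2\sqrt{k(n-k)}},\qquad
\xi_n^{k,m}=\Big\{\Big(a_{m+i}-k,\ \frac{i}{\tau_n(k)}\Big):i\in\Z\Big\}\subset\Z\times\R .
\]
If $k/n\to(1+u)/2$ with $|u|<1$, then $\tau_n(k)\sim n/\sqrt{1-u^2}$, which is the time scale of \cite{ADHV}. Let $\xi$ be the point process of swaps of the local limit $U$ of \cite{ADHV}, extended to negative times by stationarity. Point configurations carry the vague topology.

\begin{definition}
A sequence of locations $k_n$ is \textbf{interior} if $\min(k_n,n-k_n)\to\infty$. Two sequences $(k_n,m_n)$ and $(k_n',m_n')$ with interior locations are \textbf{separated} if
\[
\min_{l\in\Z}\Big(|k_n-k'_{n,l}|+\frac{|m_n-m_n'-lN|}{\tau_n(k_n)}\Big)\to\infty,
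\]
where $k'_{n,l}=k_n'$ for even $l$ and $k'_{n,l}=n-k_n'$ for odd $l$.
\end{definition}

The minimum over $l$ accounts for the periodicity of $a$. The condition is symmetric, since locations at bounded distance have asymptotically equal time scales.

\begin{mainthm}\label{T:main}
Let $(k_n^j,m_n^j)$, $j=1,\dots,p$, be sequences with interior locations, and let $\xi^1,\dots,\xi^p$ be independent copies of $\xi$. Then
\[
\big(\xi_n^{k_n^1,m_n^1},\dots,\xi_n^{k_n^p,m_n^p}\big)\xrightarrow[n\to\infty]{d}(\xi^1,\dots,\xi^p)
\]
if and only if the sequences are pairwise separated. Moreover, $\xi$ is mixing of all orders under the translation action of $\Z\times\R$. In particular, it is mixing and ergodic in time.
\end{mainthm}

Here mixing of all orders means that translates of $\xi$ by $z_1,\dots,z_p$ become independent as $\min_{i\ne j}|z_i-z_j|\to\infty$. The separation may grow arbitrarily slowly, and it may also be macroscopic. For example, the windows at the centre of the network at steps $0$ and $N/2$ are asymptotically independent.

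Up to any finite time, $\xi$ splits into finite non-interacting blocks. Particle trajectories are therefore almost surely continuous functionals of $\xi$, and Theorem \ref{T:main} also gives convergence of the swap processes of \cite{ADHV} to independent copies of $U$. Ergodicity in time turns local expectations into almost sure time averages. For instance, the number of swaps of $\xi$ at one location during $[0,t]$, whose mean is $4t/\pi$ by \cite{ADHV}, is almost surely $(4/\pi+o(1))t$. The non-ergodicity observed in \cite{DV} concerns a tagged particle, which remembers its speed, and not the unlabelled swaps.

\subsection{The limit at the edge}

We draw the staircase Young diagram as
\[
\Delta_n=\{(x,y)\in\Z\times\N:\ x+y\text{ is odd},\ y<x<2n-y\},
\]
where $\N=\{1,2,\dots\}$. Let $\mathbf Y$ be an infinite matrix of independent standard real Gaussians. For $(x,y)\in\bigcup_n\Delta_n$, let $F^{e}(x,y)$ be the $\lceil y/2\rceil$th smallest positive eigenvalue of the top left $x\times x$ corner of $\frac{\mathrm i}{2}(\mathbf Y-\mathbf Y^{T})$. This is the antisymmetric GUE corners process. By interlacing, its restriction to each $\Delta_R$ is a tableau with real entries. The Edelman--Greene algorithm $\EG$, recalled in Section \ref{S:prelim}, turns this restriction into a finite set of swaps in $\N\times\R_+$.

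\begin{mainthm}\label{T:edge}
Almost surely, on every bounded subset of $\N\times\R_+$, the configuration $\EG(F^e|_{\Delta_R})$ is the same for all large $R$. Let $\xi^e$ be the resulting limit. Then
\[
\big\{(a_i,\ 2i/n^{3/2}):1\le i\le N\big\}\xrightarrow[n\to\infty]{d}\xi^e .
\]
\end{mainthm}

Up to reflection and passing to a subsequence, every sequence of locations is covered by one of the two theorems.

\subsection*{Overview}

Section \ref{S:prelim} collects the results that we quote and sets up a growth process for the tableau. Section \ref{S:rates} bounds its rates and proves convergence in a single interior window. Section \ref{S:heal} shows that a local perturbation of the growth process dies out.

This does not yet give mixing, since every swap depends on all the earlier slides of the Edelman--Greene algorithm. In Section \ref{S:bumps} we use Little bumps to turn $a$ into a network $\tilde a$ that is nearly independent of a given window. A counting argument bounds the differences between $a$ and $\tilde a$ in a second window by the chance that one of boundedly many particles visits it. In Section \ref{S:mixing} we show that this chance is small and prove Theorem \ref{T:main}. Section \ref{S:edge} proves Theorem \ref{T:edge}, using only Sections \ref{S:prelim} and \ref{S:rates}.

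\medskip
\noindent\textbf{Remark.} The growth process and its monotonicity come from \cite{ADHV}, and the generating function for its rates is Kerov's \cite{K}. The bijection in Lemma \ref{L:bump} is Little's \cite{L}; Young \cite{Y} used it to sample a different random reduced word. Reduction to $132$-avoiding permutations by transitions is due to Fan, Guo and Sun \cite{FGS}, building on \cite{LS}. We use the limit of \cite{ADHV} at the centre to identify our interior limits. We do not obtain a rate of mixing, and we do not prove that $\xi^e$ is mixing.

\section{The Edelman--Greene Bijection and Tableau Processes}\label{S:prelim}

\paragraph{Words.}
A word $b$ with letters in $\{1,\dots,n-1\}$ moves $n$ particles, labelled by their initial positions. Let $H^b_j(m)$ be the position of particle $j$ after $m$ letters. The permutation of $b$ sends $j$ to its final position. The word is \textbf{reduced} if no two particles cross twice. We write $\Red(u)$ for the set of reduced words of a permutation $u$, and $|u|$ for their length.

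\paragraph{The Edelman--Greene algorithm.}
Order $\Delta_n$ by declaring that $(x\pm1,y+1)$ covers $(x,y)$. We call $x$ the \textbf{column} and $y$ the \textbf{height} of the square $(x,y)$. The complement of a downward closed set is a Young diagram, in which $(x,y)$ has content $x-n$. A \textbf{tableau} is an order-preserving injection $G$ from a finite downward closed set to $(0,\infty)$. It is \textbf{standard} if it maps $\Delta_n$ onto $\{1,\dots,N\}$.

The smallest entry $t$ of a tableau lies in some square $(2j,1)$. Record a swap $(j,t)$ and erase this entry, leaving a hole. As long as some square covering the hole has an entry, slide the smallest such entry into the hole. Repeat until no entries remain, and let $\EG(G)$ be the set of recorded swaps.

The swaps up to time $t$ depend only on the entries that are at most $t$. An entry recorded at location $j$ starts in a square $z\ge(2j,1)$, and the first swap at $j$ occurs at time $G(2j,1)$.

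Call an interval of positions $I=\{i_-+1,\dots,i_+\}$ a \textbf{block at time $t$} if no swap occurs at location $i_-$ or $i_+$ by time $t$. Then columns $2i_-$ and $2i_+$ have no entries in $(0,t]$, and all such entries between these columns lie in $\Delta_I=\Delta_{|I|}+(2i_-,0)$. Up to time $t$, the entries in $\Delta_I$ alone generate the swaps inside $I$, and the other entries alone generate the swaps outside $I$.

For a reduced word $c$, let $\sh(c)$ be the shape produced by Edelman--Greene insertion of its letters from right to left. We will not need the definition of the insertion.

\begin{theorem}[\cite{EG,St}]\label{T:EG}\leavevmode
\begin{enumerate}
\item The relation $\EG(G)=\{(a_i,i):1\le i\le N\}$ is a bijection between standard tableaux and sorting networks.
\item Under this bijection, $\{G>m\}=\sh(a_{m+1},\dots,a_N)$ for every $m$.
\item All reduced words of a $132$-avoiding permutation of $\{1,\dots,n\}$ have the same shape, and different such permutations have different shapes.
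\end{enumerate}
\end{theorem}

Part (ii) holds because the inverse of the bijection is given by the recording tableau. In (iii), the shape is the Lehmer code of the permutation, up to a fixed convention on transposition.

\paragraph{The limit at the centre.}
We use the following two results about $\xi$.

\begin{theorem}[{\cite[Theorem 2 and Sections 5--6]{ADHV}}]\label{T:centre}
Let $G_n$ be a uniform standard tableau. Then $G_n(2\lfloor n/2\rfloor+x,y)/n$ converges in finite-dimensional distributions to a random function $F(x,y)$. The entries of $F$ have no atoms and are almost surely distinct. Almost surely, for every $t$ we have $F(2j,1)>t$ for infinitely many $j$ of each sign. At positive times $\xi=\EG(F)$, computed block by block.
\end{theorem}

Let $H_j^\infty(t)$ be the trajectory under $\xi$ of the particle at position $j$ at time $0$.

\begin{theorem}[{\cite[Theorem 1.7]{DV}, \cite[Theorem 7]{D}}]\label{T:speed}
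The speeds $S_j=\lim_{t\to\infty}H^\infty_j(t)/t$ exist almost surely and form a stationary ergodic sequence. Each has the arcsine law on $[-\pi,\pi]$.
\end{theorem}

\paragraph{The tableau process.}
Fix a location $k$, and put $\kappa=\sqrt{k(n-k)}$ and $\tau=\tau_n(k)$. Let $A\subset\Delta_n$ be downward closed. A square $z=(x,y)$ is \textbf{addable} if it is minimal in $\Delta_n\setminus A$. For addable $z$ set
\[
v(z,A)=\frac1\kappa\prod_{z'}\frac{h(z')}{h(z')-1},
\]
where $z'$ ranges over the squares $(x\pm i,y+i)\in\Delta_n$ with $i\ge1$, and $h$ is the hook length in $\Delta_n\setminus A$. Set $v(z,A)=0$ for all other $z$. By the hook formula, $\kappa v(z,A)/(N-|A|)$ is the probability that a uniform standard tableau has its next entry at $z$, given that its smallest $|A|$ entries fill $A$. Hooks shrink as $A$ grows. Thus
\begin{equation}\label{E:rates}
\sum_z v(z,A)=\frac{N-|A|}{\kappa},\qquad v(z,A)\le v(z,A')\quad\text{if }A\subset A'\text{ and }z\notin A'.
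\end{equation}
The square $(x\pm i,y+i)$ has hook length at most $2i+y$, so its factor is at least $\sqrt{(2i+y+1)/(2i+y-1)}$. These bounds telescope to $\kappa v(z,A)\ge\sqrt{x(2n-x)}/(y+1)$. Hence
\begin{equation}\label{E:lower}
v(z,A)\ge\frac1{y+1}\qquad\text{if $z=(x,y)$ is addable and }|x-2k|\le\min(k,n-k).
\end{equation}

Give each square $z$ an independent unit Poisson process on $\R_+^2$, called its \textbf{clock}. The \textbf{tableau process} $X$ starts from $\emptyset$, and adds $z$ at time $t$ if the clock of $z$ has a point $(t,s)$ with $s<v(z,X(t-))$. By \eqref{E:rates}, a process that follows the same rule but ignores some clock points is contained in $X$ at all times.

The order in which $X$ adds squares is a uniform standard tableau, and we take $a$ to be the corresponding network. Applying $\EG$ to the times at which squares are added gives the \textbf{timed swaps}: the swap $a_i$ occurs at the $i$th jump time of $X$. The total jump rate depends only on $M(t)=|X(t)|$, so the process $M$ is independent of $a$. Also $M(t)$ is binomial with parameters $N$ and $1-e^{-t/\kappa}$. Hence for any sequence of locations,
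\begin{equation}\label{E:clock}
M(t)/\tau\to t\qquad\text{in probability, locally uniformly in }t.
\end{equation}

The \textbf{drift} of a function of a jump process is the sum of its possible increments, weighted by their rates. All our state spaces are finite, so the function minus the integral of its drift is a martingale. All limits in $n$ below may be taken along subsequences.

\section{Rate Bounds and Convergence in One Window}\label{S:rates}

Call $\eta$ \textbf{admissible} if $2\le\eta\le\min(k,n-k)$. Let $W_\eta$ be the strip of squares with $|x-2k|\le\eta$, and define
\[
\phi_\eta(x,y)=\frac1{(x-2k)^2+\eta^2},\qquad \|A\|_\eta=\sum_{z\in A}\phi_\eta(z),\qquad V_\eta(A)=\sum_z v(z,A)\phi_\eta(z).
\]
Thus $V_\eta(X)$ is the drift of $\|X\|_\eta$. The point of this weight is that the drift is Lipschitz in the same norm.

\begin{lemma}\label{L:lip}
There is an absolute constant $C_0\ge1$ such that for admissible $\eta$ and downward closed sets $A\subset A'$ with $\|A'\|_\eta\le1$,
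\[
V_\eta(A')\le\frac{C_0}\eta,\qquad |V_\eta(A')-V_\eta(A)|\le\frac{C_0}\eta\|A'\setminus A\|_\eta .
\]
\end{lemma}

\begin{proof}
Let $\alpha_i$ and $\beta_j$ be the contents of the squares that can be added to and removed from a Young diagram $\lambda$. Let $p_j$ be the probability that a uniform standard Young tableau of shape $\lambda$ has its largest entry in the corner of content $\beta_j$. Kerov's formula \cite[Sections 2--3]{K} states that
\[
\frac{\prod_i(\zeta-\alpha_i)}{\prod_j(\zeta-\beta_j)}=\zeta-\sum_j\frac{|\lambda|p_j}{\zeta-\beta_j}.
\]
Removing the corner of content $\beta$ multiplies the left side by $g(\zeta-\beta)$, where $g(\omega)=\omega^2/(\omega^2-1)$. Taking $\lambda=\Delta_n\setminus A$ and shifting $\zeta$ by $n$, we get
\begin{equation}\label{E:kerov}
Q_A(\zeta):=\zeta-n-\kappa\sum_{z=(x,y)}\frac{v(z,A)}{\zeta-x}=Q_\emptyset(\zeta)\prod_{(x,y)\in A}g(\zeta-x).
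\end{equation}
Here $Q_\emptyset(\zeta)=\prod_{j=1}^n(\zeta-2j+1)/\prod_{j=1}^{n-1}(\zeta-2j)$, so
\begin{equation}\label{E:empty}
Q_\emptyset(\zeta)^2=\zeta(\zeta-2n)\prod_{j=1}^n g(\zeta-2j+1).
\end{equation}

Put $\zeta=2k+\mathrm i\eta$. Then $\operatorname{Im}Q_A(\zeta)=\eta+\kappa\eta V_\eta(A)$, and $|g(\zeta-x)-1|\le2/((x-2k)^2+\eta^2)$. Since $|\zeta|\le3k$ and $|\zeta-2n|\le3(n-k)$, equation \eqref{E:empty} gives $|Q_\emptyset(\zeta)|\le C\kappa$ for an absolute constant $C$. By \eqref{E:kerov}, both $|Q_A(\zeta)|$ and $|Q_{A'}(\zeta)|$ are at most $Ce^2\kappa$, and
\[
|Q_{A'}(\zeta)-Q_A(\zeta)|\le Ce^2\kappa\big(e^{2\|A'\setminus A\|_\eta}-1\big)\le 2Ce^4\kappa\|A'\setminus A\|_\eta .
\]
Taking imaginary parts proves both bounds.
\end{proof}

Let $\sigma_\eta$ be the first time that $\|X\|_\eta>1$.

\begin{lemma}\label{L:height}
Let $\eta$ be admissible.
\begin{enumerate}
\item For $0<\beta\le1$, we have $\prob(\|X(t)\|_\eta>\beta)\le\exp(2C_0\eta t-\beta\eta^2)$. In particular, $\prob(\sigma_\eta\le t)\le e^{-\eta^2/2}$ if $\eta\ge4C_0t$.
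\item Let $A$ be downward closed with $\|A\|_\eta\le1$. If $z\in A$ and $z\ge(2j,1)$ for some $(2j,1)\in W_\eta$, then $z$ has height at most $C_1\eta$, where $C_1\ge1$ is an absolute constant. This applies in particular to every $z\in A\cap W_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $\eta^2\|X\|_\eta$ has jumps in $[0,1]$, and drift at most $C_0\eta$ before $\sigma_\eta$. Since $e^s-1\le2s$ on $[0,1]$, the process $\exp(\eta^2\|X(t)\|_\eta-2C_0\eta t)$ stopped at $\sigma_\eta$ is a supermartingale. Markov's inequality gives (i).

For (ii), let $z$ have height $y$, and take a chain $(2j,1)=z_1<\dots<z_y=z$. Exactly $i$ squares are weakly below $z_i$ but not weakly below $z_{i-1}$. They belong to $A$ and lie within $2i$ columns of $2j$. For $i\ge\eta$ each has weight at least $1/(10i^2)$. Thus $\sum_{\eta\le i\le y}1/(10i)\le1$, which bounds $y/\eta$.
\end{proof}

Let $X^\ell\subset X$ be the process that uses only the clocks of squares in $W_\ell$.

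\begin{lemma}\label{L:trunc}
For admissible $\eta\le\ell$ with $\eta\ge4C_0t$,
\[
\prob\big(X(s)\cap W_\eta\ne X^\ell(s)\cap W_\eta\text{ for some }s\le t\big)\le e^{-\eta^2/2}+\frac{4C_0\eta^2t}{\ell}\,e^{C_0t/\eta}.
\]
\end{lemma}

\begin{proof}
The drift of $\|X\setminus X^\ell\|_\eta$ is
\[
V_\eta(X)-V_\eta(X^\ell)+\sum_{z\notin W_\ell}v(z,X^\ell)\phi_\eta(z).
\]
Outside $W_\ell$ we have $\phi_\eta\le2\phi_\ell$, so the last sum is at most $2V_\ell(X^\ell)$. Before $\sigma_\eta$ we have $\|X^\ell\|_\ell\le\|X\|_\eta\le1$, so Lemma \ref{L:lip} bounds the drift by $(C_0/\eta)\|X\setminus X^\ell\|_\eta+2C_0/\ell$.

Stop at $\sigma_\eta$ or at the first disagreement in $W_\eta$, whichever comes first. By Gronwall's inequality, the stopped norm has mean at most $(2C_0t/\ell)e^{C_0t/\eta}$ at time $t$. A square of $W_\eta$ has weight at least $1/(2\eta^2)$. Now apply Markov's inequality and Lemma \ref{L:height}(i).
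\end{proof}

For $T\in\N$, let $I_T$ be the smallest block at time $T$ that contains $\{k-T,\dots,k+T\}$. Let $\In_T$ consist of $I_T$ and the timed swaps inside it up to time $T$.

\begin{prop}\label{P:one}
Let $k=k_n$ be interior. For every $T$, the sizes $|I_T|$ are tight, and $\In_T$ translated by $-k$ converges in total variation to the same functional of $\xi$. Moreover, $\xi_n^{k_n,m_n}\to\xi$ in distribution for every sequence $m_n$.
\end{prop}

\begin{proof}
After translation by $(-2k,0)$, the process $X^\ell$ is a Markov chain on a finite set which does not depend on $n$ once $n$ is large. For $z=(x,y)$ addable, \eqref{E:kerov} gives
\[
v(z,A)^2=\kappa^{-2}\lim_{\zeta\to x}(\zeta-x)^2Q_A(\zeta)^2 .
\]
Hold the translates of $z$ and $A$ fixed and substitute \eqref{E:empty}. We have $x(2n-x)/\kappa^2\to4$. The factors coming from $A$, and those with $|x-2j+1|\le1$, do not depend on $n$. The remaining factors exhaust an absolutely convergent product, since $k$ and $n-k$ both diverge. So the rates converge, to limits that do not depend on the sequence $k_n$. The law of the translated path of $X^\ell$ on $[0,t]$ therefore converges in total variation.

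By Lemma \ref{L:trunc}, the same holds for the restriction of $X$ to any fixed strip, again with a limit that does not depend on $k_n$. Taking $k_n=\lfloor n/2\rfloor$ and using Theorem \ref{T:centre} and \eqref{E:clock} identifies this limit as $s\mapsto\{F\le s\}$. The blocks of $F$ are finite, which gives the claims about $I_T$ and $\In_T$. The last claim follows from these, \eqref{E:clock}, and the stationarity of $a$.
\end{proof}

\section{Local Perturbations of the Tableau Process}\label{S:heal}

In this section $k=k_n$ is interior. We switch off the clocks in a bounded space-time region. Afterwards the number of missing squares is a nonnegative supermartingale. At time $t$ it jumps at a rate at least of order $1/t$, which is enough to bring it to zero.

\begin{prop}\label{P:heal}
Fix $t_0\ge1$, $\ell\ge4C_0t_0$ and $\ep>0$. Let $Y\subset X$ be the process that ignores the clocks in $W_\ell$ during $[0,t_0]$. There is an $L$ such that for all large $n$, with probability at least $1-e^{-\ell^2/2}-4\ep$,
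\[
X(t)\setminus Y(t)\subset W_L\ \text{ for all }t,\qquad X(t)=Y(t)\ \text{ for all }t\ge L.
\]
\end{prop}

\begin{proof}
The widths $\eta$ used below will lie in a bounded set that does not depend on $n$, so they are admissible for large $n$.

\medskip\noindent\textbf{The number of discrepancies.}
Let $D=|X\setminus Y|$, and let $b(t)=\mathbf 1_{t\le t_0}\sum_{z\in W_\ell}v(z,Y(t))$ be the suppressed rate. By \eqref{E:rates}, the drift of $D$ is $b-D/\kappa$. Let $\rho=\sigma_\ell$ if $\sigma_\ell\le t_0$, and $\rho=\infty$ otherwise. Then $\prob(\rho<\infty)\le e^{-\ell^2/2}$. Before $\rho\wedge t_0$ we have $b\le2\ell^2V_\ell(Y)\le2C_0\ell$. So for every bounded stopping time $\theta$,
\begin{equation}\label{E:ED}
\E D(\theta\wedge\rho)\le B:=2C_0\ell t_0 .
\end{equation}
Fix an integer $m\ge B/\ep$ and let $\theta_m$ be the first time that $D=m$. Then $\prob(\rho=\infty,\ \theta_m<\infty)\le\ep$.

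\medskip\noindent\textbf{Their location.}
Let $\psi=1-\eta^2\phi_\eta$. This function is nonnegative, at most $\ell^2/\eta^2$ on $W_\ell$, and at least $1/2$ outside $W_\eta$. The process $\sum_{z\in X\setminus Y}\psi(z)$ has drift
\[
-\frac D\kappa-\eta^2\big(V_\eta(X)-V_\eta(Y)\big)+\mathbf 1_{t\le t_0}\sum_{z\in W_\ell}v(z,Y)\psi(z).
\]
Before $\sigma_\eta$, Lemma \ref{L:lip} bounds this by $C_0D/\eta+b\ell^2/\eta^2$, since $\|X\setminus Y\|_\eta\le D/\eta^2$. Let $\chi_\eta$ be the first time that $X\setminus Y\not\subset W_\eta$. Optional stopping and \eqref{E:ED} give
\[
\prob(\chi_\eta\le t\wedge\rho\wedge\sigma_\eta)\le\frac{2C_0Bt}{\eta}+\frac{2B\ell^2}{\eta^2}.
\]
Together with Lemma \ref{L:height}(i), this gives a constant $\gamma\ge2$, independent of $n$ and $t$, such that
\begin{equation}\label{E:confine}
\prob(\rho=\infty,\ \sigma_{\gamma t}\wedge\chi_{\gamma t}\le t)\le\ep\qquad\text{whenever $t\ge t_0$ and $\gamma t$ is admissible.}
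\end{equation}

\medskip\noindent\textbf{Extinction.}
After time $t_0$, the process $D$ decreases by one at rate $\delta(t)=\sum_{z\in X\setminus Y}v(z,Y)$, increases by one at rate $\delta(t)-D/\kappa$, and is absorbed at $0$. So $(m-D)^2$ has drift at least $\delta(t)$ for $t_0<t<\theta_m$, and
\begin{equation}\label{E:qv}
\E\int_{t_0}^\infty\delta(t)\mathbf 1_{t<\theta_m}\,dt\le m^2 .
\end{equation}
Fix $t_1>t_0$ and let $E=\{\rho=\theta_m=\infty,\ D(t_1)>0\}$. Let $t\in[t_0,t_1]$, and suppose that $E$ occurs and $\sigma_{\gamma t}\wedge\chi_{\gamma t}>t$. A minimal square of $X(t)\setminus Y(t)$ is addable to $Y(t)$ and lies in $W_{\gamma t}$. By Lemma \ref{L:height}(ii) its height is at most $C_1\gamma t$, so \eqref{E:lower} gives $\delta(t)\ge1/(2C_1\gamma t)$. By \eqref{E:confine} and \eqref{E:qv},
\[
(\prob(E)-\ep)\,\frac{\log(t_1/t_0)}{2C_1\gamma}\le m^2 .
\]
Choose $t_1$ so large that this forces $\prob(E)\le2\ep$. Applying \eqref{E:confine} at $t_1$ and adding the error probabilities proves the proposition with $L=\gamma t_1$.
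\end{proof}

Call two random variables \textbf{$\ep$-independent} if their joint law is within total variation distance $\ep$ of the product of their laws. Let $\Out_T$ consist of the set $X(T)$, which determines $I_T$ and $M(T)$, and the timed swaps outside $I_T$ up to time $T$.

\begin{corollary}\label{C:inout}
Fix $K\in\N$ and $\ep>0$. For every sufficiently large $T$, the variables $\In_K$ and $\Out_T$ are $\ep$-independent for all large $n$.
\end{corollary}

\begin{proof}
By the tightness of $|I_K|$ and Lemma \ref{L:trunc}, we can fix $\ell$ so large that replacing $X$ by $X^\ell$ changes $\In_K$ with probability at most $\ep/6$. We may also assume that $\ell\ge4C_0K$ and $e^{-\ell^2/2}\le\ep/12$.

Apply Proposition \ref{P:heal} with $t_0=K$ and $\ep/48$ in place of $\ep$, and let $T\ge L$. On the event in that proposition, $X(T)=Y(T)$, and every square that the two processes add at different times lies in $\Delta_{I_T}$. So replacing $X$ by $Y$ changes $\Out_T$ with probability at most $\ep/6$.

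The processes $X^\ell|_{[0,K]}$ and $Y$ use disjoint parts of the clocks. Hence $(\In_K,\Out_T)$ equals an independent pair outside an event of probability $\ep/3$, which implies $\ep$-independence.
\end{proof}

\section{Little Bumps and a Normal Form}\label{S:bumps}

The set $X(T)$ does not determine the order of the particles in $I_T$ at time $T$. The later swaps could therefore still carry information about $\In_K$. In this section we remove that information and bound the effect of doing so.

\subsection{A single bump}

Write $\pi t_{qr}$ for the permutation $\pi$ with its values at $q$ and $r$ exchanged. For $q<r$, we have $|\pi t_{qr}|=|\pi|+1$ exactly when $\pi(q)<\pi(r)$ and no index between $q$ and $r$ has a value between these two. Define
\[
\mathcal U^+(\pi,r)=\{\pi t_{rs}:s>r,\ |\pi t_{rs}|=|\pi|+1\},\qquad
\mathcal U^-(\pi,r)=\{\pi t_{qr}:q<r,\ |\pi t_{qr}|=|\pi|+1\}.
\]

\begin{lemma}\label{L:bump}
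Suppose that $\pi(q)<\pi(r)<\pi(s)$ for some $q<r<s$. There is a bijection $c\mapsto c'$ from the reduced words of elements of $\mathcal U^+(\pi,r)$ to those of elements of $\mathcal U^-(\pi,r)$ with the following properties.
\begin{enumerate}
\item $\sh(c')=\sh(c)$.
\item For all $x$ and $m$, the sets $\{j:H^c_j(m)<x\}$ and $\{j:H^{c'}_j(m)<x\}$ differ in at most six elements.
\item For all $x$ and $i$, the number of words $c$ for which exactly one of $c_i,c_i'$ equals $x$ is at most
\[
\#\big\{b\in\Red(\pi):H^b_r(i-1)\in\{x,x+1\}\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A \textbf{gapped word} is a word of $\Red(\pi)$ with one blank inserted. The blank takes up an index but moves no particle. Particle $r$ crosses neither $q$ nor $s$, so its position $y$ at the blank satisfies $1<y<n$. The \textbf{upper} and \textbf{lower fillings} replace the blank by the letters $y$ and $y-1$ respectively.

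Let $j$ be the particle at position $y+1$ at the blank. If $j$ and $r$ never cross, then $j>r$ and the upper filling is a reduced word of $\pi t_{rj}\in\mathcal U^+(\pi,r)$. Every reduced word of such a permutation arises in this way exactly once, by blanking out the crossing of $r$ and $j$.

If $j$ and $r$ cross at an index $i'$, the upper filling is not reduced. In this case blank out index $i'$ in the upper filling, and call the result the \textbf{successor}. This operation exchanges the paths of $r$ and $j$ between the two blanks, moving $r$ to the higher path, and changes no other path. So the successor is a gapped word. At its blank $r$ is directly above $j$, and its lower filling is the upper filling we started with.

The same construction with lower fillings defines a predecessor, and the two operations are mutually inverse. The sum of the letters of the upper filling increases by one at each step, so there are no cycles. The gapped words are therefore partitioned into finite chains. The last upper filling of a chain is a reduced word $c$ of an element of $\mathcal U^+(\pi,r)$, and the first lower filling is a reduced word $c'$ of an element of $\mathcal U^-(\pi,r)$. This defines the bijection.

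Read backwards, a chain lowers one letter, then lowers the other letter of the resulting double crossing, and so on until the word is reduced. This is a Little bump \cite{L}. Hamaker and Young \cite[Theorem 1.2]{HY} proved that Little bumps preserve the Edelman--Greene recording tableau, which gives (i).

Along a chain, the position of $r$ after index $m$ is nondecreasing. The set of particles below $x$ after index $m$ changes only when that position passes from below $x$ to at least $x$. This happens at most once, and it changes two elements. Each of the two end fillings changes at most two more. This gives (ii).

If exactly one of $c_i,c_i'$ equals $x$, then the chain contains a gapped word with its blank at $i$ and with $y\in\{x,x+1\}$. Different words $c$ have disjoint chains, which gives (iii).
\end{proof}

\subsection{The normal form}

Fix $M$ and an interval $I=\{i_-+1,\dots,i_+\}$ of size $d$. Let $\Omega(M,I)$ be the set of networks whose first $M$ letters avoid $i_-$ and $i_+$. Call a permutation $u$ \textbf{split} if $u(i)>u(j)>u(l)$ whenever $i\le i_-<j\le i_+<l$. Its \textbf{pattern} is the relative order of its values on $I$. Put $w_u=u^{-1}\circ\mathrm{rev}$, where $\mathrm{rev}$ is the reverse permutation. A word of $\Red(w_u)$ followed by a word of $\Red(u)$ is a sorting network. If $u$ is split, then $w_u$ preserves $I$ and the intervals on either side of it. For $a\in\Omega(M,I)$, the suffix $c=(a_{M+1},\dots,a_N)$ is a reduced word of a split permutation.

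We now apply the reduction of \cite{FGS} within $I$. Suppose that $u$ is split and that its pattern contains $132$, so that $u(q)<u(s)<u(r)$ for some $q<r<s$ in $I$. Choose such a triple with $r$ maximal, and subject to this with $u(s)$ maximal. Then $\pi=ut_{rs}$ is split, has length $|u|-1$, and satisfies the hypothesis of Lemma \ref{L:bump}.

We claim that $\mathcal U^+(\pi,r)=\{u\}$. Suppose that $\pi t_{rs'}$ is another element. Then $s'\in I$ and $u(s')>u(s)$. If $s'<s$, the triple $q<s'<s$ contradicts the choice of $r$. If $s'>s$, then $u(s')>u(r)$ by the choice of $s$. Thus $\pi(r)<\pi(s)<\pi(s')$, contradicting $|\pi t_{rs'}|=|\pi|+1$.

Call the elements of $\mathcal U^-(\pi,r)$ the \textbf{children} of $u$. They are split, agree with $u$ outside $I$, and have lexicographically larger patterns. Iterating gives a tree whose size is bounded in terms of $d$, and whose leaves have $132$-avoiding patterns. Composing the bijections of Lemma \ref{L:bump} gives a shape-preserving bijection
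\begin{equation}\label{E:tree}
\Red(u)\longrightarrow\bigsqcup_{\text{leaves }\tilde u}\Red(\tilde u),\qquad c\mapsto\tilde c .
\end{equation}
Different leaves may carry the same permutation.

\begin{definition}
The \textbf{normal form} of $a\in\Omega(M,I)$ is the network $\tilde a\in\Omega(M,I)$ made of three consecutive parts: the letters of $a_1,\dots,a_M$ that lie outside $I$, in their original order; the lexicographically first reduced word for the restriction of $w_{\tilde u}$ to $I$; and the word $\tilde c$.
\end{definition}

\begin{lemma}\label{L:normal}
Let $a$ be a uniform sorting network with standard tableau $G$, and let $A=\{G\le M\}$. There is a constant $C(d)$, nondecreasing in $d$, such that the following hold.
\begin{enumerate}
\item On $\Omega(M,I)$, the conditional law of $\tilde a$ given $a_1,\dots,a_M$ and $A$ depends only on $A$ and on the subword of $a_1,\dots,a_M$ outside $I$.
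\item For $a\in\Omega(M,I)$, $m\ge M$ and any $x$, the sets $\{j:H^a_j(m)<x\}$ and $\{j:H^{\tilde a}_j(m)<x\}$ differ in at most $C(d)$ elements.
\item For $M<i\le N$ and any $x$,
\[
\prob\big(a\in\Omega(M,I),\ \mathbf 1_{a_i=x}\ne\mathbf 1_{\tilde a_i=x}\big)\le\frac{C(d)}{M+1}\sum_{r\in I}\prob\big(H_r(i-M-1)\in\{x,x+1\}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Theorem \ref{T:EG}(ii), the suffix $c$ is conditionally uniform among the words in $\Red(u)$ of shape $\Delta_n\setminus A$. We show that all these words lead to the same permutation $\tilde u$, determined by $A$ and the outside subword. By \eqref{E:tree}, the word $\tilde c$ is then uniform among the words in $\Red(\tilde u)$ of that shape, and (i) follows.

The outside subword determines $\tilde u$ off $I$. Since $\sh(\tilde c)=\sh(c)$, the tableau of $\tilde a$ also has its smallest $M$ entries in $A$. Its entries in $A\cap\Delta_I$ generate the letters of $\tilde a_1,\dots,\tilde a_M$ inside $I$. Extend these entries to a tableau on all of $\Delta_I$ using larger values. This gives a sorting network on $d$ particles which starts with those letters. Its remaining letters form a reduced word for the pattern of $\tilde u$, and this word has shape $\Delta_I\setminus A$ by Theorem \ref{T:EG}(ii). The pattern avoids $132$, so Theorem \ref{T:EG}(iii) shows that $A$ determines it.

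(ii) After $M$ steps, $a$ and $\tilde a$ differ only by a permutation of the particles in $I$. The number of bumps taking $c$ to $\tilde c$ is bounded in terms of $d$. Now apply Lemma \ref{L:bump}(ii).

(iii) On the event in question, one of the bumps changes whether letter $i-M$ of the suffix equals $x$. By Lemma \ref{L:bump}(iii), the number of networks in the event is at most
\begin{equation}\label{E:count}
\sum_u\sum_{(\pi,r)}|\Red(w_u)|\cdot\#\big\{b\in\Red(\pi):H^b_r(i-M-1)\in\{x,x+1\}\big\}.
\end{equation}
Here $u$ ranges over split permutations of length $N-M$, and $(\pi,r)$ over the pairs used at the internal vertices of the tree of $u$.

The permutations $w_u$ and $w_\pi$ agree outside $I$, and their restrictions to $I$ have lengths $j$ and $j+1$ for some $j<\binom d2$. Their reduced words are the shuffles of a reduced word inside $I$ with a reduced word outside $I$. Therefore
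\[
\frac{|\Red(w_u)|}{|\Red(w_\pi)|}=\frac{\binom Mj\,|\Red(w_u|_I)|}{\binom{M+1}{j+1}\,|\Red(w_\pi|_I)|}\le\frac{(j+1)\,|\Red(w_u|_I)|}{M+1},
\]
and the last numerator is bounded in terms of $d$. Since $u$ and $\pi$ agree outside $I$, the number of times that a given pair $(\pi,r)$ occurs in \eqref{E:count} is also bounded in terms of $d$. Finally,
\[
\sum_{|\pi|=N-M-1}|\Red(w_\pi)|\cdot\#\big\{b\in\Red(\pi):H^b_r(i-M-1)\in\{x,x+1\}\big\}
\]
counts the networks in which the particle at position $r$ after step $M+1$ is at $x$ or $x+1$ after step $i$. Divide by the number of networks and use stationarity.
\end{proof}

From now on, $\tilde a$ denotes the normal form with $M=M(T)$ and $I=I_T$.

\begin{prop}\label{P:decouple}
Let $k$ be interior, and fix $K\in\N$ and $\ep>0$. For every sufficiently large $T$, the variables $\In_K$ and $\tilde a$ are $\ep$-independent for all large $n$.
\end{prop}

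\begin{proof}
Take $T\ge K$, and condition on $X(T)$ and on all timed swaps up to time $T$. This determines $\In_K$. The jump times are independent of $a$, so by Lemma \ref{L:normal}(i) the conditional law of $\tilde a$ is a function of $\Out_T$. Applying a Markov kernel to one of two $\ep$-independent variables preserves $\ep$-independence. The claim now follows from Corollary \ref{C:inout}.
\end{proof}

\section{Mixing in Space and Time}\label{S:mixing}

To use Lemma \ref{L:normal}(iii), we need a given particle to be unlikely to occupy a given position much later. We need this on every time scale and for every interior starting point.

The idea is that the particle's initial speed determines what fraction of the particles just above it are eventually overtaken. If the particle ends at a prescribed position, then this fraction can also be read off from $\tilde a$. But $\tilde a$ is nearly independent of the initial speed.

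\begin{prop}\label{P:spread}
Let $k=k_n$ be interior, and let $m=m_n$ satisfy $\min(m,N-m)/\tau\to\infty$. Then $\max_x\prob(H_k(m)=x)\to0$.
\end{prop}

\begin{proof}
Fix $\ep>0$ and a sequence $x=x_n$. Let $\Phi$ be the distribution function of the speed $S_0$. It is continuous, so $Z=\Phi(S_0)$ is uniform on $[0,1]$. Choose $K$ such that $Z_K=\Phi(H_0^\infty(K)/K)$ satisfies $\prob(|Z_K-Z|>\ep)<\ep$. The variable
\[
Z^n_K=\Phi\Big(\frac{H_k(M(K))-k}{K}\Big)
\]
is a function of $\In_K$, and converges to $Z_K$ in total variation. Hence
\begin{equation}\label{E:anti}
\sup_y\prob(|Z_K^n-y|\le4\ep)\le11\ep+o(1).
\end{equation}
Choose $T$ as in Proposition \ref{P:decouple}, and then $d$ such that $\prob(|I_T|>d)<\ep$ for large $n$.

Let $P_J(s)$ be the fraction of the particles $1,\dots,J$ that have crossed particle $0$ by time $s$ under $\xi$. As $s\to\infty$, its limit points lie between the fraction with $S_j<S_0$ and the fraction with $S_j\le S_0$. By ergodicity, the empirical distribution function of the speeds converges uniformly to $\Phi$. So both fractions tend to $Z$ almost surely as $J\to\infty$. We can therefore fix $J>C(d)/\ep$, and then $s$, such that $\E|P_J(s)-Z|<\ep^2$.

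Let $\Gamma(i)$ be the fraction of the particles $k+1,\dots,k+J$ that have crossed particle $k$ by step $i$ of $a$. Put $i_0=\lfloor s\tau\rfloor$. By Proposition \ref{P:one} and \eqref{E:clock}, the discrete pair $(Z_K^n,\Gamma(i_0))$ converges in total variation to $(Z_K,P_J(s))$. Thus
\begin{equation}\label{E:early}
\prob(|\Gamma(i_0)-Z^n_K|>2\ep)\le2\ep+o(1).
\end{equation}
The network $(n-a_N,\dots,n-a_1)$ is also uniform, and its pairs of particles cross in the opposite order. So $\E\Gamma(N-i_0)=1-\E\Gamma(i_0)$. Since $\Gamma$ is nondecreasing and $i_0\le m\le N-i_0$ for large $n$,
\begin{equation}\label{E:middle}
\E|\Gamma(m)-\Gamma(i_0)|\le1-2\E\Gamma(i_0)\le2\ep^2+o(1).
\end{equation}

Finally, let $\tilde\Gamma$ be the fraction of $j\in\{k+1,\dots,k+J\}$ with $H^{\tilde a}_j(m)<x$. On the event $H_k(m)=x$, the same fraction for $a$ is exactly $\Gamma(m)$. If also $|I_T|\le d$ and $M(T)\le m$, then $|\tilde\Gamma-\Gamma(m)|\le\ep$ by Lemma \ref{L:normal}(ii). With \eqref{E:early} and \eqref{E:middle}, this gives
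\[
\prob(H_k(m)=x)\le\prob(|\tilde\Gamma-Z^n_K|\le4\ep)+5\ep+o(1).
\]
The variables $\tilde\Gamma$ and $Z_K^n$ are $\ep$-independent. By \eqref{E:anti}, the right side is at most $17\ep+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that the sequences are pairwise separated. Let $f_1,\dots,f_p\ge0$ be continuous functions of compact support on $\Z\times\R$, and set
\[
\Lambda_j(a)=\exp\Big(-\sum_{z\in\xi_n^{k^j,m^j}}f_j(z)\Big).
\]
It suffices to prove convergence of the joint Laplace functional $\E\prod_j\Lambda_j(a)$, and we may pass to subsequences in doing so. Relabel so that $\tau=\tau_n(k^1)$ is the largest of the time scales, and put $k=k^1$. By Proposition \ref{P:one} and induction on $p$, it is enough to show that
\begin{equation}\label{E:cov}
\operatorname{Cov}\Big(\Lambda_1(a),\prod_{j\ge2}\Lambda_j(a)\Big)\to0 .
\end{equation}

Replacing $(k^j,m^j)$ by $(n-k^j,m^j\pm N)$ only reflects the $j$th point process. So we may assume that $|m^j-m^1|\le N/2$, and that $(m^j-m^1)/\tau$ converges in $[-\infty,\infty]$. Call $j\ge2$ \textbf{near} if this limit is finite, and \textbf{far} otherwise. For near $j$, separation gives $|k^j-k|\to\infty$.

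By stationarity we may take $m^1=\lfloor b\tau\rfloor$, where the constant $b$ is so large that $\Lambda_1$ and all near $\Lambda_j$ involve only indices in $[\tau,2b\tau]$. After a further shift by $N$ if necessary, each far $\Lambda_j$ is a function of $O(\tau)$ indicators $\mathbf 1_{a_i=x}$, whose indices satisfy $\min(i,N-i)/\tau\to\infty$ uniformly.

Fix $\ep>0$, and an integer $K>2b$ larger than the spatial range of $f_1$. By \eqref{E:clock}, the difference between $\Lambda_1(a)$ and the corresponding functional of the timed swaps tends to zero in probability. The latter is a function of $\In_K$. Choosing $T\ge K$ as in Proposition \ref{P:decouple}, we get
\[
\limsup_{n\to\infty}\Big|\operatorname{Cov}\Big(\Lambda_1(a),\prod_{j\ge2}\Lambda_j(\tilde a)\Big)\Big|\le\ep .
\]
To prove \eqref{E:cov}, it remains to show that $\Lambda_j(\tilde a)-\Lambda_j(a)\to0$ in probability for $j\ge2$. By tightness we may work on the event $|I_T|\le d$ for a fixed $d$.

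Let $j$ be near. With probability tending to one, the locations relevant to $\Lambda_j$ lie outside $I_T$, and the relevant indices are smaller than $M(T)$. Among the first $M(T)$ swaps, passing to $\tilde a$ shifts the index of each swap outside $I_T$ by at most $\binom d2$. This is negligible compared with $\tau_n(k^j)$. The claim follows since $f_j$ is uniformly continuous and the number of swaps near its support is tight.

Let $j$ be far. Condition on $M(T)=M$, which is independent of $a$. By \eqref{E:clock} we may assume that $T\tau/2\le M\le2T\tau$. Sum Lemma \ref{L:normal}(iii) over the intervals $I\ni k$ with $|I|\le d$, and over the $O(\tau)$ relevant pairs $(x,i)$. The number of pairs is cancelled by the factor $1/(M+1)$. So the probability that $|I_T|\le d$ and $\Lambda_j(\tilde a)\ne\Lambda_j(a)$ is at most a constant times
\[
\max_{M,\,i,\,x,\,|r-k|\le d}\prob\big(H_r(i-M-1)=x\big),
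\]
with $M$ and $i$ in the ranges above. This tends to zero by Proposition \ref{P:spread}, applied along a maximizing sequence. This proves \eqref{E:cov}.

Conversely, suppose that two of the sequences are not separated. Along a subsequence, the corresponding pair converges to $\xi$ and a fixed translate of $\xi$, possibly reflected. These are not independent, since $\xi$ is not deterministic.

For mixing, let $z_l^j=(x_l^j,t_l^j)\in\Z\times\R$ be points whose pairwise distances diverge as $l\to\infty$. For fixed $l$, the processes based at $(\lfloor n/2\rfloor+x^j_l,\lfloor nt_l^j\rfloor)$ converge jointly to $(\xi-z_l^j)_{j\le p}$ as $n\to\infty$. Choose $n_l$ increasing so fast that the two joint laws are within Prokhorov distance $1/l$, and $|z^j_l|\le\sqrt{n_l}$ for all $j$. Along $n_l$ these base points are interior and pairwise separated. Hence $(\xi-z^j_l)_{j\le p}$ converges to $p$ independent copies of $\xi$. Each coordinate has the law of $\xi$ for every $l$, so approximation in $L^1$ extends the asymptotic factorization from bounded continuous functions to all events.
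\end{proof}

\section{The Local Limit at the Edge}\label{S:edge}

On the edge time scale, the swap rate at location $k$ is of order $\sqrt k$, and we cannot rely on finite blocks. Instead we bound how quickly the effect of truncating the tableau travels towards the edge. Its speed at location $k$ turns out to be $O(k)$, so it cannot arrive from infinity in finite time.

Call $\Delta_{j+1}\setminus\Delta_j$ the $j$th \textbf{row}. It consists of the squares with $x+y=2j+1$, and it is a chain starting at $(2j,1)$. In the Edelman--Greene algorithm, each move of a hole either stays in its row or passes to the next one.

Let $G$ be a tableau on a set $A$, and let $h_j$ be the number of squares of $A$ in row $j$. The \textbf{front started at $R$} is an integer $f$, initially $R$, that is updated along the swaps of $\EG(G)$ in time order. It decreases by one at each swap whose location lies in $(f-h_f,f]$.

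\begin{lemma}\label{L:front}
If the front started at $R$ stays at least $K$, then for every $R'>R$ the configurations $\EG(G)$ and $\EG(G|_{\Delta_{R'}})$ have the same swaps at locations $1,\dots,K$.
\end{lemma}

\begin{proof}
Run the two algorithms together, processing an entry $t$ at time $t$. We show by induction that the current tableaux agree in rows $1,\dots,f$. This implies the lemma.

A slide that starts in a row after $f$ does not affect these rows. A slide that starts at a location $j\le f$ occurs in both tableaux at the same time. The two holes move identically while they are in rows before $f$. If they never reach row $f$, then agreement is preserved. Otherwise they enter row $f$ at a square of $A$ of height at least $f-j+1$. Then $h_f>f-j$, so the front moves to $f-1$. The holes cannot return to earlier rows, so the tableaux still agree in rows $1,\dots,f-1$.
\end{proof}

\begin{prop}\label{P:front}
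Fix $T\ge1$ and $K\in\N$. Let $G$ be a uniform standard tableau on $\Delta_n$, restricted to its entries up to $L=\lfloor Tn^{3/2}/2\rfloor$. Then
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\prob(\text{the front started at $R$ drops below }K)=0 .
\]
\end{prop}

\begin{proof}
The event increases with $K$, so it suffices to bound the limit by a quantity that vanishes as $K\to\infty$. Let $k\ge K$ be fixed as $n\to\infty$, so that $\tau_n(k)\sim n^{3/2}/(2\sqrt k)$. We apply Lemma \ref{L:height} twice to the tableau process based at $k$. Both widths will be $O(\sqrt k)$, and hence admissible when $K$ is large.

First take $\eta=8C_0T\sqrt k$. By \eqref{E:clock}, $M(2T\sqrt k)\ge L$ with probability tending to one. Put $B=8C_0C_1T$ and $\omega_k=\lceil B\sqrt k\rceil$. Lemma \ref{L:height} gives
\begin{equation}\label{E:rowlength}
\limsup_{n\to\infty}\prob(h_k>\omega_k)\le e^{-\eta^2/2}\le e^{-k}.
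\end{equation}

Next take $\eta=4\omega_k$, and put
\[
C_2=(C_1+1)^2+1,\qquad \delta=\frac1{96C_0C_2},\qquad \beta=\frac{\omega_k}{3C_2\eta^2}.
\]
By Lemma \ref{L:height}(i), we have $\|X(2\delta)\|_\eta\le\beta$ except with probability $e^{-\omega_k/(6C_2)}$. On this event, consider an entry recorded by time $2\delta$ at a location in $[k-2\omega_k,k]$. By Lemma \ref{L:height}(ii) it starts at height at most $C_1\eta$, and hence within $(C_1+1)\eta$ columns of $2k$. Its square has weight at least $1/(C_2\eta^2)$. So there are at most $\omega_k/3$ such entries.

Cover the indices $1,\dots,L$ by at most $2T\sqrt k/\delta$ consecutive intervals of length $s_k=\lceil\delta\tau_n(k)\rceil$. Call $k$ \textbf{good} if $h_k\le\omega_k$ and each of these intervals contains at most $\omega_k/3$ swaps with locations in $[k-2\omega_k,k]$. By \eqref{E:clock}, \eqref{E:rowlength} and the stationarity of $a$, for every $R$ we have
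\begin{equation}\label{E:good}
\limsup_{n\to\infty}\prob(\text{some }k\in[K,R]\text{ is not good})\le\sum_{k\ge K}\Big(e^{-k}+\frac{2T\sqrt k}{\delta}e^{-\omega_k/(6C_2)}\Big).
\end{equation}
The right side vanishes as $K\to\infty$.

Suppose now that every $k\in[K,R]$ is good, and that $K$ is so large that $\omega_k\le k/2$ for $k\ge K$. Let $2K\le k\le R$. To move from $k$ to $k-\omega_k$, the front uses $\omega_k$ swaps. Since $h_f\le\omega_f\le\omega_k$ along the way, their locations lie in $[k-2\omega_k,k]$. These swaps meet at least three of the intervals above, so the move takes more than $s_k\ge\delta n^{3/2}/(2\sqrt k)$ steps.

Set $k_0=R$ and $k_{i+1}=k_i-\omega_{k_i}$, stopping at the first $k_l<2K$. We have $\log(k_i/k_{i+1})\le2\omega_{k_i}/k_i\le4B/\sqrt{k_i}$. If the front drops below $K$, then
\[
\frac{Tn^{3/2}}2\ \ge\ \sum_{i<l}s_{k_i}\ \ge\ \frac{\delta n^{3/2}}{8B}\log\frac R{2K}.
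\]
This fails when $R$ is large in terms of $K$ and $T$. So \eqref{E:good} bounds the limit in the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:edge}]
Let $G_n$ be a uniform standard tableau on $\Delta_n$, and put $F_n=2G_n/n^{3/2}$. The point process in the theorem is $\EG(F_n)$. Gorin and Xu \cite[Theorem 3.1]{GX} proved that $F_n\to F^e$ in finite-dimensional distributions. The entries of $F^e$ have no atoms and are almost surely distinct. Hence $\EG(F_n|_{\Delta_R})\to\EG(F^e|_{\Delta_R})$ in distribution for each $R$.

Fix a window $\{1,\dots,K\}\times[0,T]$. By Lemma \ref{L:front} and Proposition \ref{P:front}, there are numbers $\ep_R\to0$ with the following property. Except with probability $\ep_R+o(1)$, all the configurations $\EG(F_n|_{\Delta_{R'}})$ with $R<R'\le n$ agree on the window.

For fixed $R''$, agreement over $R<R'\le R''$ is determined by the relative order of $T$ and finitely many entries. So it holds for $F^e$ with probability at least $1-\ep_R$. Letting $R''\to\infty$ and then $R\to\infty$ proves almost sure stabilization.

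On the window, $\EG(F_n)$ equals $\EG(F_n|_{\Delta_{R+1}})$ except with probability $\ep_R+o(1)$. Likewise, $\xi^e$ equals $\EG(F^e|_{\Delta_{R+1}})$ there except with probability $\ep_R$. Letting $n\to\infty$ and then $R\to\infty$ gives $\EG(F_n)\to\xi^e$ in distribution.
\end{proof}

\end{document}
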